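\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sublattice symmetry of the single-hole dispersion in the $t$-$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lowest energies of one hole at momenta $k$ and $k+(\pi,\pi)$ in the square-lattice $t$-$J$ model differ by at most $C/N$ on $N$ sites. The bound holds for all $k$, all $J>0$ and any finite-range hopping, including $t'$ and $t''$. The asymmetry found on clusters, which the d-RVB mean-field theory describes by a coherent nearest-neighbor hopping, is therefore a finite-size effect. All excited levels below any fixed energy are paired in the same way, to within $O(N^{-1/2})$. The proof uses the recently established N\'eel order of the undoped model and assumes nothing about the one-hole states. It also follows that $(\pi,0)$ cannot be an ordinary van Hove saddle point.
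\end{abstract}
\maketitle

Photoemission from the insulator Sr$_2$CuO$_2$Cl$_2$ \cite{wells} measures the dispersion of one hole in a square-lattice antiferromagnet. The usual theory of this dispersion is the self-consistent Born approximation (SCBA) for the $t$-$J$ model \cite{scba}. It starts from a N\'eel state, so the momenta $k$ and $k+Q$, with $Q=(\pi,\pi)$, are degenerate by construction. The model itself has no such symmetry. Neither do the exact results for 32 sites \cite{leung} or the Green function Monte Carlo results for $12\times12$ sites \cite{dag}.

Lee and Shih \cite{ls} described these data by a mean-field theory with antiferromagnetic and d-wave resonating-valence-bond (d-RVB) order. Their dispersion is
\begin{equation}
E_{\rm MF}(k)=E_{\rm sym}(k)-2t_{\rm eff}(\cos k_x+\cos k_y),
\label{mf}
\end{equation}
where $E_{\rm sym}(k+Q)=E_{\rm sym}(k)$. They found $t_{\rm eff}=0.012t$ and $0.011t$ for the two clusters, and counted the asymmetry as evidence for their theory over the SCBA. They left open whether it survives on large lattices.

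The common expectation is that it does not. The closest earlier work is by Sorella \cite{sorella}, who connected the lowest states at $k$ and $k+Q$ through the staggered magnetization. He assumed long-range order and a finite-size gap of order $N^{-1/2}$ in each sector. Rotor theories of the doped hole \cite{rotor} also take the order as given, and simulations \cite{bam} reach $24\times24$ sites. We know of no proof.

In this paper we prove that the asymmetry is $O(1/N)$, and we extend the degeneracy to the whole low-energy spectrum. N\'eel order at half filling, proved only recently \cite{chadha,ms}, does not settle the matter by itself. A hole brings in an energy of order $t+J$, and in two dimensions a finite energy can twist the order parameter so that its lattice average vanishes. We first show that such twists leave a finite part of the order in a bounded number of Fourier modes. We then measure these modes from the position of the hole, which gives operators of momentum exactly $Q$.

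We take a periodic $L\times L$ lattice with $L$ even and $N=L^2$, and use $J$ as the energy unit. Let $E_H$ be the lowest energy of $\sum_{\langle xy\rangle}{\bf S}_x\cdot{\bf S}_y$ at half filling. With one hole the density term of the $t$-$J$ model is a constant, so we may write $H=H_t+H_J$ with
\begin{equation}
\begin{split}
H_t&=-\sum_{r\ne0}t_r\sum_{x,\sigma}\tilde c^\dagger_{x+r,\sigma}\tilde c_{x\sigma},\\
H_J&=\sum_{\langle xy\rangle}{\bf S}_x\cdot{\bf S}_y-E_H .
\end{split}
\end{equation}
Here $\tilde c$ excludes double occupancy. The amplitudes $t_r=t_{-r}$ are real, of finite range and independent of $L$. Put $\tau=\sum_r|t_r|$ and $\tau_2=\sum_r|t_r||r|^2$. A basis state is specified by the hole position $h$ and the values $S^z_x$ on the other sites. For each $r$ the inner sum in $H_t$ permutes the basis states up to signs, so $\|H_t\|\le\tau$. We write $H_0\ge0$ for the expression $H_J$ acting at half filling.

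Let $E_1(k)\le E_2(k)\le\dots$ be the one-hole eigenvalues at total momentum $k$, counted with multiplicity. The dispersion is $E(k)=E_1(k)$. Let $E_d(k)$ be the lowest level of total spin $1/2$, which is the sector reached by photoemission. Our result is as follows.

{\it Fix the $t_r$ and an energy $W>0$. There are constants $C$, $C'$, $C_W$ and $L_0$ such that, for all even $L\ge L_0$ and all $k$,}
\begin{align}
|E(k+Q)-E(k)|&\le C/N,\label{A}\\
|E_d(k+Q)-E_d(k)|&\le C'/L,\label{B}\\
|E_j(k+Q)-E_j(k)|&\le C_W/L,\label{C}
\end{align}
{\it the last for every $j$ with $E_j(k)\le W$.}

We use three known facts about the undoped model. The first is that its ground state $\Psi_0$ is a unique singlet \cite{lm}. The second is Gaussian domination \cite{kls}. With $\epsilon_x=e^{iQ\cdot x}$ and $\sigma_x=\epsilon_xS^z_x$, it states that for every real field $b_x$
\begin{equation}
H_0\ge\sum_{\langle xy\rangle}\Big[(\sigma_x-\sigma_y)(b_x-b_y)-\tfrac12(b_x-b_y)^2\Big].
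\label{gd}
\end{equation}
This is the ground-state inequality $E(b)\ge E(0)$ of Ref.~\cite{kls}, written as an operator inequality.

The third fact is N\'eel order. Let $\omega$ be any translation-invariant state of the infinite lattice that minimizes the Heisenberg energy per site. Let $\nu$ be the positive measure on the Brillouin zone with Fourier coefficients $\epsilon_x\,\omega({\bf S}_0\cdot{\bf S}_x)$. Then
\begin{equation}
\nu(\{0\})\ge\mu,\qquad\mu=0.002 .
\label{neel}
\end{equation}
Chadha {\it et al.} \cite{chadha} gave a computer-assisted proof of this for limits of ground states on tori. Mishra and Senthilkumar showed that it holds for every minimizing state (Ref.~\cite{ms}, Corollary 1.3). Their bound is $0.00076$ per spin component, for states averaged over spin rotations, the point group and time reversal. This averaging does not change $\nu(\{0\})$. We quote Eq.~(\ref{neel}) from these two preprints, and only $\mu>0$ matters below.

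We begin by turning Eq.~(\ref{gd}) into an infrared bound that holds in every state. Define the positive operators
\begin{equation}
{\cal S}_p=\frac1{N^2}\sum_{x,y}e^{ip\cdot(x-y)}\epsilon_x\epsilon_y\,{\bf S}_x\cdot{\bf S}_y ,
\end{equation}
and put $\lambda_p=4-2\cos p_x-2\cos p_y$. Let $B=-B$ be a set of nonzero momenta, and let $\lambda_B=\min_{p\in B}\lambda_p$. We claim that at half filling
\begin{equation}
\sum_{p\in B}{\cal S}_p\le\frac6N\Big(\frac{H_0}{\lambda_B}+\sum_{p\in B}\lambda_p^{-1/2}\Big).
\label{ir}
\end{equation}

The idea is to measure the modes in $B$ with finite resolution and to choose $b_x$ according to the outcome. This is a form of IMS localization \cite{ims}. Estimates for low-energy states on a fixed range of lengths appear in Ref.~\cite{ms}, whereas we need lengths up to $L$.

Let $e_m(x)$ be real orthonormal eigenfunctions of the lattice Laplacian, with eigenvalues $-\lambda_m$, that span the plane waves in $B$. The operators $X_m=\sum_xe_m(x)\sigma_x$ commute. Set $w_m=\lambda_B/\lambda_m\le1$ and $s_m^{-2}=w_m\lambda_m^{1/2}$, and for real $\xi_m$ define
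\begin{equation}
R_\xi=\prod_m(2\pi s_m^2)^{-1/4}e^{-(X_m-\xi_m)^2/4s_m^2}.
\end{equation}
The $\xi$ integrals of $R_\xi^2$, $\xi_mR_\xi^2$ and $\xi_m^2R_\xi^2$ are $1$, $X_m$ and $X_m^2+s_m^2$.

In $\int R_\xi H_0R_\xi\,d\xi$ the diagonal part of $H_0$ is unchanged. The spin-flip term on a bond $\langle xy\rangle$ has norm $1/2$ and changes $X_m$ by $\pm[e_m(x)+e_m(y)]$. It is therefore multiplied by
\[
\exp\Big(-\sum_m\frac{[e_m(x)+e_m(y)]^2}{8s_m^2}\Big).
\]
Since $1-e^{-u}\le u$ and $\sum_{\langle xy\rangle}[e_m(x)+e_m(y)]^2=8-\lambda_m\le8$, we have
\begin{equation}
\int R_\xi H_0R_\xi\,d\xi\le H_0+\frac12\sum_ms_m^{-2}.
\end{equation}
Now take $b=\sum_mw_m\xi_me_m$ in Eq.~(\ref{gd}), multiply on both sides by $R_\xi$, and integrate. This gives
\[
\int R_\xi H_0R_\xi\,d\xi\ge\sum_m\lambda_m\Big[\Big(w_m-\frac{w_m^2}2\Big)X_m^2-\frac{w_m^2s_m^2}2\Big].
\]
We have $w_m-w_m^2/2\ge w_m/2$ and $\lambda_mw_m^2s_m^2=s_m^{-2}=\lambda_B\lambda_m^{-1/2}$. Hence
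\[
\tfrac12\lambda_B\sum_mX_m^2\le H_0+\lambda_B\sum_m\lambda_m^{-1/2}.
\]
The $z$ part of $\sum_{p\in B}{\cal S}_p$ is $N^{-1}\sum_mX_m^2$. Adding the same bound for the other two spin components proves Eq.~(\ref{ir}).

Next we put in the hole. Given any one-hole state, pure or mixed, measure $h$ and place an unpolarized spin at $h$. The result is a half-filled state with the same $\langle{\bf S}_x\cdot{\bf S}_y\rangle$ for all $x\ne y$. Its $\langle H_0\rangle$ equals the original $\langle H_J\rangle$, and each $\langle{\cal S}_p\rangle$ is larger by $3/(4N^2)$. In particular $H_J\ge0$ and $H\ge-\tau$.

For a given $W>0$ define
\begin{equation}
K^2=\frac{6\pi^2(W+\tau)}\mu,\qquad{\cal M}=\sum_{|p|\le K/L}{\cal S}_p .
\label{K}
\end{equation}
The sum has at most $(1+K/\pi)^2$ terms, whatever the size of the lattice. We claim that, for all sufficiently large $L$ and every one-hole state,
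\begin{equation}
\langle H\rangle\le W\quad\Longrightarrow\quad\langle{\cal M}\rangle\ge\mu/2 .
\label{order}
\end{equation}

Suppose that this fails along a sequence $L\to\infty$. Fill the hole and average over translations. The resulting states have $\langle H_0\rangle\le W+\tau$ and $\langle{\cal M}\rangle\le\mu/2+o(1)$. A subsequence converges on local observables to a translation-invariant state $\omega$. This state minimizes the energy per site, because $\langle H_0\rangle/N\to0$.

The measures $\nu_L=\sum_p\langle{\cal S}_p\rangle\delta_p$ have Fourier coefficients $\epsilon_x\langle{\bf S}_0\cdot{\bf S}_x\rangle$, so they converge weakly to $\nu$. By Eq.~(\ref{neel}), $\liminf\nu_L(|p|<\delta)\ge\mu$ for every $\delta>0$. Apply Eq.~(\ref{ir}) to $B=\{K/L<|p|<\delta\}$, using $\lambda_p\ge4|p|^2/\pi^2$:
\begin{align*}
\limsup\nu_L(B)&\le\frac{3\pi^2(W+\tau)}{2K^2}+\int_{|p|<\delta}\frac{d^2p}{(2\pi)^2}\frac{3\pi}{|p|}\\
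&=\frac\mu4+\frac{3\delta}2 .
\end{align*}
With $\delta=\mu/12$ we obtain $\liminf\langle{\cal M}\rangle\ge5\mu/8$. This contradiction proves Eq.~(\ref{order}).

The order in Eq.~(\ref{order}) may sit at $Q+p$ with $p\ne0$. We let the hole absorb the extra momentum, as in the Lee-Low-Pines transformation \cite{llp}. For each $|p|\le K/L$, let $f(x)$ be $\cos(p\cdot x)$ or $\sin(p\cdot x)$, and define
\begin{equation}
O_f^\alpha=\frac1N\sum_xf(x-h)\,\epsilon_xS_x^\alpha,\qquad\alpha=x,y,z .
\end{equation}
Here $h$ is the position operator of the hole, which commutes with all spins. List these Hermitian operators as $O_1,\dots,O_n$, so that $n\le6(1+K/\pi)^2$ and $\|O_i\|\le1/2$. A translation by one lattice spacing changes the sign of $O_i$. Thus $O_i$ maps momentum $k$ to $k+Q$ exactly.

The hole position drops out when the squares of a cosine and sine pair are added, and spins on different sites commute. Therefore
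\begin{equation}
\sum_iO_i^2={\cal M},\qquad\|[O_i,O_j]\|\le\frac1{2N}.
\label{alg}
\end{equation}
We also have
\begin{equation}
\|[O_i,[O_i,H]]\|\le\eta^2\equiv\frac{4+\tau_2(1+K/2)^2}N .
\label{dc}
\end{equation}
By spin rotation it is enough to check this for $O_f^z$, which is diagonal. The double commutator multiplies each matrix element of $H$ by the square of the change in $O_f^z$. A spin flip changes $O_f^z$ by at most $2/N$. There are $2N$ flip terms, each of norm $1/2$, and they contribute at most $4/N$. A hop by $r$ changes each $f(x-h)$ by at most $K|r|/L$ and moves one spin. It therefore changes $O_f^z$ by at most $K|r|/(2L)+1/N\le(1+K/2)|r|/L$. Summing over $r$ gives Eq.~(\ref{dc}).

We can now prove Eq.~(\ref{A}). The states $\sum_xe^{iq\cdot x}c_{x\uparrow}\Psi_0$ have spin $1/2$ and cover all momenta. Since $H_J$ conserves $h$ and $\Psi_0$ is a singlet, their exchange energy is minus the mean energy in $\Psi_0$ of the four bonds at one site. This is at most $3$. Hence
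\begin{equation}
-\tau\le E(k)\le E_d(k)\le\tau+3,
\label{apriori}
\end{equation}
and we take $W=\tau+3$ in Eq.~(\ref{K}).

Let $\psi$ be a normalized lowest state at $k$. We use the $O_i\psi$ as trial states at $k+Q$, as Horsch and von der Linden \cite{hvdl} did with the staggered magnetization in the undoped model:
\begin{align*}
[E(k+Q)-E(k)]\langle{\cal M}\rangle&\le\sum_i\langle O_i\psi|H-E(k)|O_i\psi\rangle\\
&=-\frac12\sum_i\langle[O_i,[O_i,H]]\rangle .
\end{align*}
Equations (\ref{order}) and (\ref{dc}) give $E(k+Q)-E(k)\le n\eta^2/\mu$. Exchanging $k$ and $k+Q$ proves Eq.~(\ref{A}), with
\begin{equation}
C=\frac6\mu\Big(1+\frac K\pi\Big)^2\Big[4+\tau_2\Big(1+\frac K2\Big)^2\Big].
\label{const}
\end{equation}

The other two bounds require control of the single commutator. Put $A=H+\tau+1\ge1$. For any vector $\phi$, the function $u(\theta)=\|A^{1/2}e^{i\theta O_i}\phi\|^2$ is nonnegative, and $|u''|\le\eta^2\|\phi\|^2$ by Eq.~(\ref{dc}). So $u(0)+\theta u'(0)+\theta^2\eta^2\|\phi\|^2/2\ge0$ for all $\theta$, which means that
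\begin{equation}
|\langle\phi|[A,O_i]|\phi\rangle|\le\sqrt2\,\eta\,\|\phi\|\,\|A^{1/2}\phi\| .
\label{form}
\end{equation}
Since $i[A,O_i]$ is Hermitian and $A\ge1$, it follows that $\|A^{-1/2}[A,O_i]A^{-1/2}\|\le\sqrt2\,\eta$.

For Eq.~(\ref{B}) we keep $W=\tau+3$. Let $\psi$ be the normalized $S^z=1/2$ member of a lowest doublet at $k$. There are $n/3$ functions $f$, so by Eqs.~(\ref{order}) and (\ref{alg}) one of them has $\langle{\bf O}_f^2\rangle\ge3\mu/(2n)$. Let $z_1$ and $z_3$ be the squared norms of the spin-$1/2$ and spin-$3/2$ parts of $O_f^z\psi$. As ${\bf O}_f$ is a vector operator, the Wigner-Eckart theorem gives
\[
\|O_f^+\psi\|^2=3z_3,\qquad\|O_f^-\psi\|^2=4z_1+z_3 ,
\]
where $O_f^\pm=O_f^x\pm iO_f^y$. Thus $\langle{\bf O}_f^2\rangle=3(z_1+z_3)$ and $|4z_1-2z_3|=|\langle[O_f^+,O_f^-]\rangle|\le1/N$. These imply $z_1\ge\mu/(6n)-1/(6N)$.

Let $\phi$ be the spin-$1/2$ part of $O_f^z\psi$. It has momentum $k+Q$, and $H$ conserves total spin. Therefore
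\begin{align*}
[E_d(k+Q)-E_d(k)]z_1&\le\langle\phi|[A,O_f^z]|\psi\rangle\\
&\le\sqrt2\,\eta\,\|A^{1/2}\phi\|\,\|A^{1/2}\psi\| .
\end{align*}
Here $\|A^{1/2}\psi\|^2\le2\tau+4$, and
\[
\|A^{1/2}\phi\|^2\le\|A^{1/2}O_f^z\psi\|^2\le(2\tau+4)/4+\eta^2/2 .
\]
Since $\eta=O(1/L)$, exchanging $k$ and $k+Q$ completes the proof of Eq.~(\ref{B}).

For Eq.~(\ref{C}) one trial state is not enough. We need a map from $k$ to $k+Q$ that is injective on a whole spectral subspace, and a single $O_i$ need not be. Define $K$ and the $O_i$ with $W+1$ in place of $W$. Let $\gamma_1,\dots,\gamma_n$ be anticommuting Hermitian matrices with $\gamma_i^2=1$, acting on an auxiliary space $\mathbb C^d$. Put $\Gamma=\sum_i\gamma_iO_i$. Then $\|\Gamma\|\le n/2$, and by Eq.~(\ref{alg})
\begin{equation}
\Gamma^2={\cal M}+\sum_{i<j}\gamma_i\gamma_j[O_i,O_j]\ge{\cal M}-\frac{n^2}{4N}.
\label{gamma}
\end{equation}

The operator $\gamma_iO_i$ has the same double commutator as $O_i$, so it also obeys Eq.~(\ref{form}). Summing over $i$, with $\kappa=n\eta/\sqrt2=O(1/L)$, we get
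\[
|\langle\phi|[A,\Gamma]|\phi\rangle|\le2\kappa\|\phi\|\,\|A^{1/2}\phi\| .
\]
Hence $\|A^{-1/2}[A,\Gamma]A^{-1/2}\|\le2\kappa$, and the $\theta$ derivative of $\|A^{1/2}e^{i\theta\Gamma}\phi\|$ is at most $\kappa\|\phi\|$ in magnitude. It follows that
\begin{equation}
\begin{split}
\|A^{1/2}e^{i\theta\Gamma}A^{-1/2}\|&\le1+\kappa|\theta|,\\
\|A^{-1/2}[A,e^{i\theta\Gamma}]A^{-1/2}\|&\le2\kappa|\theta|(1+\kappa|\theta|)^2 .
\end{split}
\label{flow}
\end{equation}
The second line follows from the first and from $[A,e^{i\theta\Gamma}]=i\int_0^\theta e^{i(\theta-\theta')\Gamma}[A,\Gamma]e^{i\theta'\Gamma}d\theta'$.

Choose real, smooth, compactly supported functions $F$ and $G$, independent of $L$, with three properties: $F$ is odd, $F^2+G^2=1$ on $[-n/2,n/2]$, and $G(y)=0$ for $y^2\ge\mu/4$. From now on $F$ and $G$ stand for $F(\Gamma)$ and $G(\Gamma)$. We have $FAF+GAG-A=F[A,F]+G[A,G]$. Writing $F$ and $G$ as Fourier integrals and using Eq.~(\ref{flow}), we find
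\begin{equation}
FAF+GAG\le(1+c/L)A,
\label{ims}
\end{equation}
with $c>0$ independent of $L$.

Suppose that $E_j(k)\le W$, and put $\Omega=(1+2c/L)[E_j(k)+\tau+1]$. For large $L$ we have $\Omega\le W+\tau+2$. Let $V$ be the span of the lowest $j$ eigenstates at $k$. For any nonzero $\psi\in V\otimes\mathbb C^d$, Eq.~(\ref{ims}) gives
\begin{equation}
\langle F\psi|A-\Omega|F\psi\rangle+\langle G\psi|A-\Omega|G\psi\rangle<0 .
\end{equation}
If the second term were negative, the normalized vector $G\psi$ would have $\langle H\rangle<W+1$. Equation (\ref{order}), applied after tracing out $\mathbb C^d$, and Eq.~(\ref{gamma}) would then give $\langle\Gamma^2\rangle>\mu/4$ for large $L$. This is impossible on the support of $G$. So the first term is negative for every such $\psi$.

In particular $F$ is injective on $V\otimes\mathbb C^d$. Since $F$ is odd, the image lies at momentum $k+Q$. It has dimension $jd$, and $\langle A\rangle<\Omega$ throughout it. The auxiliary space repeats each level $d$ times, so the min-max principle gives $E_j(k+Q)+\tau+1<\Omega$. That is,
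\[
E_j(k+Q)-E_j(k)\le2c(W+\tau+1)/L .
\]
If $E_j(k+Q)<E_j(k)$, the same argument applies with the two momenta exchanged. This proves Eq.~(\ref{C}).

We now return to the mean-field dispersion. The last term of Eq.~(\ref{mf}) is orthogonal to every $Q$-periodic function, including the terms generated by $t'$ and $t''$. A least-squares fit to $E(k)$ over the zone therefore gives
\begin{equation}
t_{\rm eff}=-\frac1{2N}\sum_kE(k)(\cos k_x+\cos k_y).
\end{equation}
Pairing $k$ with $k+Q$ and using Eq.~(\ref{A}), we obtain $|t_{\rm eff}|\le C/(4N)$. No fixed nonzero $t_{\rm eff}$ can describe large lattices. The same argument applies to every other effective hopping between the two sublattices.

The order $1/N$ is the natural one. For nearest-neighbor hopping at $J=2t$, removing a zero-momentum electron maps eigenstates of $H_0$ to eigenstates of $H$ with a fixed energy shift \cite{sorella}. The singlet ground state and the lowest triplet then give two exact levels whose momenta differ by $Q$. They are separated by the triplet gap, which is at least $4/N$ by Eq.~(\ref{gd}) with $b_x=\epsilon_x/N$. We have not shown that these levels are the lowest at their momenta, so we do not claim that Eq.~(\ref{A}) is optimal.

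The result also bears on the extended van Hove region near $(\pi,0)$. The unitary $e^{iq\cdot h}$ shifts the momentum by $q$ and only multiplies the hopping terms by phases. Hence $|E(k+q)-E(k)|\le|q|\sum_r|t_r||r|$. With Eq.~(\ref{apriori}), this shows that every sequence of lattices has a subsequence on which $E(k)$ converges uniformly. Each limit $E_\infty$ is exactly $Q$-periodic.

Let the hopping have the symmetry of the square, as in the $t$-$t'$-$t''$-$J$ model. Then
\begin{equation}
E_\infty(\pi+u,v)=E_\infty(v,\pi+u)=E_\infty(\pi+v,u),
\end{equation}
and this function is even in $u$ and in $v$. If $E_\infty$ is twice differentiable at $(\pi,0)$, its Hessian there is a multiple of the identity. An ordinary saddle, with curvatures of opposite sign, is excluded.

For the $t$-$J$ model the numerical data show $E(\pi/2,\pi/2)<E(\pi,0)<E(0,0)$. Suppose that $E_\infty$ has this ordering and is differentiable inside the two segments that join $(\pi,0)$ to these points. Both segments lie on mirror lines, so an interior extremum along either is a stationary point of the band. A negative Hessian at $(\pi,0)$ forces an interior minimum on the way to $(0,0)$. A positive one forces an interior maximum on the way to $(\pi/2,\pi/2)$. So either the Hessian vanishes, or $(\pi,0)$ is surrounded by four further stationary points. The simulations of Ref.~\cite{bam} show this pattern for $J/t>1$, with minima near $(0.7\pi,0)$ and $(\pi,0.3\pi)$. The argument uses no d-RVB pairing, although it does not say how flat the region is.

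Our bounds concern energies, not spectral weights. The operators $O_i$ do not intertwine the removal of electrons at $k$ and $k+Q$. The unequal weights reported in Refs.~\cite{leung,ls} may therefore persist, as they do at $J=2t$ \cite{sorella,bam}.

In summary, the one-hole dispersion of the square-lattice $t$-$J$ model has the periodicity of the magnetic zone up to $O(1/N)$, for every $J>0$ and any finite-range hopping. The lowest doublets, and all levels below a fixed energy, have it up to $O(1/L)$. On the question raised by Lee and Shih, the exact model agrees with the SCBA in the limit of large lattices.

It should be noted that the result is asymptotic. The constant in Eq.~(\ref{const}) is far too large to constrain the clusters that can be simulated, and $L_0$ comes from a compactness argument. We have also not proved that the limit $E_\infty$ is unique, that it is a quasiparticle pole, or that its minimum lies at $(\pi/2,\pi/2)$. Any limiting dispersion, however, must have the symmetry found here.

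\end{document}
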